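# The loop bracket over the relative centre: all degrees, no projectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermann described the action of the $M$-relative centre on $\mathrm{HH}^*(A,M)$ by loops of extensions, for algebras projective over the ground ring. We remove the projectivity hypothesis and extend the description to a graded relative centre, whose degree-zero part is Hermann's. We answer his question on Gerstenhaber modules for every exact monoidal category. Under a one-sided exactness hypothesis, and without projective objects, we prove the corresponding statement in all degrees.

## 1. Introduction

### Previous results

Let $K$ be a commutative ring, $A$ a $K$-algebra and $M$ a $K$-central bimodule. Hermann [H1] defines
$$Z_M(A)=\{z\in Z(A): zx=xz \text{ for all } x\in M\}$$
and a bracket $[f,z]_M=f\bullet z$ from $\mathrm{HH}^n(A,M)\times Z_M(A)$ to $\mathrm{HH}^{n-1}(A,M)$. Here $f\bullet g=\sum_i(-1)^{(i-1)(m-1)}f\circ_i g$ for an $m$-cochain $g$.

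In an exact monoidal category $(\mathcal C,\otimes,\mathbf 1)$, each $z\in\mathrm{End}(\mathbf 1)$ gives natural endomorphisms $z_\lambda=z\otimes-$ and $z_\rho=-\otimes z$ of the identity functor. The relative centre $Z_X(\mathcal C)$ consists of those $z$ for which they agree on $X$. Using a loop of extensions, Hermann defines
$$\langle-,-\rangle:\mathrm{Ext}^n(\mathbf 1,X)\times Z_X(\mathcal C)\to\mathrm{Ext}^{n-1}(\mathbf 1,X).$$
His main theorem says that for bimodules the two brackets agree when $n\le1$, and for all $n$ when $A$ is $K$-projective. He asks whether the loop bracket always defines a Gerstenhaber module [H1, Question 5.10].

The strongest related results that I know are these.

* Schwede [S] describes the bracket on $\mathrm{HH}^{>0}(A,A)$ by loops, for $K$-projective $A$. Hermann extends this loop to exact monoidal categories satisfying a flatness condition, and asks whether it gives a Gerstenhaber algebra [H2, Question 5.2.15].
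* Volkov and Witherspoon [VW] answer that question when $\mathbf 1$ has a projective resolution whose tensor powers are again resolutions. Lowen and Van den Bergh [LV] construct a $B_\infty$-structure for abelian categories with enough projectives, assumed flat on one side.
* Fiorenza and Kowalzig [FK] construct loops with coefficients in (co)commutative (co)monoids in weak monoidal centres. They prove the Gerstenhaber identities for modules over bialgebroids.
* Herscovich and Li [HL, §2.2] compute the bracket $\mathrm{HH}^n(A)\times \mathrm{HH}^0(A)\to\mathrm{HH}^{n-1}(A)$ on an arbitrary projective resolution.

### New results

We replace the equation $z\otimes X=X\otimes z$ by a path. An *extension pair* of degree $m\geq 1$ is an $m$-extension $T$ of $\mathbf 1$ by $\mathbf 1$, together with a path $\gamma$ from $T\otimes X$ to $X\otimes T$ in the category of $m$-extensions of $X$ by $X$. An extension pair of degree $0$ is an element of $Z_X(\mathcal C)$.

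Pairs $(T,\gamma)$ and $(T',\gamma')$ are *equivalent* if there is a path $w$ from $T$ to $T'$ such that $\gamma$ followed by $X\otimes w$ is homotopic to $w\otimes X$ followed by $\gamma'$.

To a pair and an $n$-extension $S$ of $\mathbf 1$ by $X$ we attach the pentagonal loop (2.3) below, and hence a class
$$\langle S,(T,\gamma)\rangle\in\mathrm{Ext}^{n+m-1}(\mathbf 1,X).$$
For $m=0$ this is Hermann's bracket. For $X=\mathbf 1$ and constant $\gamma$ it is the Schwede–Hermann bracket, up to a conventional sign depending only on the degrees.

For algebras, grade the square-zero extension $\Lambda=A\oplus M$ by giving $M$ weight one. Let $Z^*_M(A)$ be the weight-zero part of $\mathrm{HH}^*(\Lambda)$. It is a Gerstenhaber subalgebra, and $Z^0_M(A)=Z_M(A)$. The weight-one part is $\mathrm{HH}^*(A,M)$. So Gerstenhaber's bracket restricts to
$$\{-,-\}:\mathrm{HH}^n(A,M)\times Z^m_M(A)\to \mathrm{HH}^{n+m-1}(A,M),$$
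which is $[-,-]_M$ for $m=0$. Recall that $\mathrm{HH}^*(A,M)$ classifies $K$-split extensions. Forgetting that they are split gives the comparison map $\chi:\mathrm{HH}^*(A,M)\to\mathrm{Ext}^*_{A^e}(A,M)$.

**Theorem A.** *Let $K$, $A$, $M$ be arbitrary and $m,n\ge0$. Every $a\in Z^m_M(A)$ is represented by a pair $(T,\gamma)$ in which $T$ splits both as a sequence of left modules and as a sequence of right modules, and $\gamma$ consists of $K$-split extensions. For every such pair, and every $K$-split extension $S$ representing $b\in\mathrm{HH}^n(A,M)$,*
$$\langle S,(T,\gamma)\rangle=\{b,a\}.$$
*Evaluated in the abelian category of all bimodules, the same loop gives $\chi\{b,a\}$. In particular Hermann's square, with vertical maps given by $\chi$, commutes for all $n$ and all algebras:*
$$\langle\chi b,z\rangle=\chi[b,z]_M .$$

**Theorem B.** *Let $\mathcal C$ be any $K$-linear exact category with a $K$-bilinear monoidal structure; no exactness of $\otimes$ is assumed. For every $X$, Hermann's bracket makes $\mathrm{Ext}^*(\mathbf 1,X)$ a Gerstenhaber module over $Z=Z_X(\mathcal C)$. Moreover, $dz\mapsto\langle-,z\rangle$ extends to an action of the exterior algebra $\bigwedge_Z\Omega^1_{Z/K}$.*

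**Theorem C.** *Assume in addition that $Y\otimes-$ is exact for all $Y$ and that $-\otimes X$ is exact, or assume the mirror image of this condition. Let $Z^m_X(\mathcal C)$ be the set of equivalence classes of extension pairs of degree $m$.*

1. *$\mathrm{Ext}^*(\mathbf 1,\mathbf 1)$ is a Gerstenhaber algebra under the Yoneda product and the loop bracket.*
2. *$Z^*_X(\mathcal C)$ has a Gerstenhaber algebra structure for which $(T,\gamma)\mapsto[T]$ is a homomorphism. There is a long exact sequence*
$$\cdots\to\mathrm{Ext}^{m-1}(X,X)\to Z^m_X(\mathcal C)\to\mathrm{Ext}^m(\mathbf 1,\mathbf 1)\xrightarrow{a\otimes X-X\otimes a}\mathrm{Ext}^m(X,X)\to\cdots$$
3. *The Yoneda product and the pentagon bracket make $\mathrm{Ext}^*(\mathbf 1,X)$ a Gerstenhaber module over $Z^*_X(\mathcal C)$.*

Theorem B answers [H1, Question 5.10] completely. Theorem C(1) answers [H2, Question 5.2.15] for the bracket, without the resolution hypothesis of [VW]. We do not treat Hermann's squaring operation. In contrast to [FK], the object $X$ needs no half-braiding or multiplication.

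A *Gerstenhaber module* here is a graded right module with a bilinear bracket of degree $-1$ such that, for $|a|=m$ and $|a'|=m'$,
$$\begin{aligned}
\langle b,\{a,a'\}\rangle&=\langle\langle b,a\rangle,a'\rangle-(-1)^{(m-1)(m'-1)}\langle\langle b,a'\rangle,a\rangle,\\
\langle b,aa'\rangle&=\langle b,a\rangle a'+(-1)^{mm'}\langle b,a'\rangle a,\\
\langle ba,a'\rangle&=b\{a,a'\}+(-1)^{m(m'-1)}\langle b,a'\rangle a .
\end{aligned}\tag{1.1}$$
With $ab:=(-1)^{|a||b|}ba$, the first two identities are Hermann's axioms.

The proofs build on Volkov's homotopy liftings [V] and on $A_\infty$-coalgebra structures on resolutions [NVW, LV, VW]. For decompositions of $\mathrm{HH}^*(\Lambda)$ see [CMRS]. Actions of derivations on Ext, which correspond to the case $m=1$, appear in [SA].

## 2. Loops

### Conventions

We suppress associativity and unit constraints. Categories are small relative to a suitable universe. We take them to be idempotent complete, since idempotent completion preserves Ext [BS], our hypotheses and the loops.

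Complexes are cohomologically graded and bounded above, and positive degrees are allowed. On Hom complexes we use
$$\partial f=df-(-1)^{|f|}fd,\qquad (f\otimes g)(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg'.$$

A *resolution* of an object $U$ is a quasi-isomorphism $R\to U$ that is a deflation in degree $0$. It is a *model* if $R$ is homotopy equivalent to a bounded above complex of projectives. For a model $P\to U$, the functor $\mathrm{Hom}(P,-)$ preserves acyclicity, and $H^*\mathrm{Hom}(P,V)=\mathrm{Ext}^*(U,V)$.

**Lemma 1.** *Let $\widehat{\mathcal C}=\mathrm{Pro}(\mathcal C)$, with conflations the cofiltered limits of conflations of $\mathcal C$. This is an exact category with enough projectives, and $\mathcal C\subset\widehat{\mathcal C}$ induces isomorphisms on all Ext groups. The monoidal structure and the exactness hypotheses of Theorem C extend to $\widehat{\mathcal C}$.*

*Proof.* Positselski proves that the ind-objects of a small idempotent complete exact category form an exact category, whose conflations are the directed colimits of conflations. It contains the original category as an extension-closed subcategory and has enough injectives [P, §§1–2 and Corollary 5.4]; the last assertion uses [Št]. Apply this to $\mathcal C^{\mathrm{op}}$.

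By Keller's criterion [K, Theorem 12.1], the Ext groups agree if every conflation $U\to E\to F$ with $U\in\mathcal C$ maps to a conflation of $\mathcal C$ by a morphism that is the identity on $U$. Write the conflation as a limit of conflations $U_i\to E_i\to F_i$ in $\mathcal C$. The identity of $U$ factors as $U\to U_i\to U$ for some $i$. Pushing out along $U_i\to U$ gives the required conflation.

Extend the tensor product by $(\lim Y_j)\otimes(\lim V_i)=\lim Y_j\otimes V_i$. Under the exactness hypotheses, tensoring a limit of conflations on the relevant side again gives a limit of conflations. ∎

### Roofs and the loop invariant

An *$n$-roof* from $U$ to $V$ is a resolution $\varepsilon_R:R\to U$ together with a degree $n$ cocycle $\kappa_R:R\to V$. It represents $\kappa_R\varepsilon_R^{-1}\in\mathrm{Ext}^n(U,V)$. Morphisms of roofs are chain maps preserving $\varepsilon$ and $\kappa$. For a sign $\sigma$, the roof $\sigma R$ has $\kappa_R$ replaced by $\sigma\kappa_R$.

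An $n$-extension is a roof in degrees $[-n,0]$, with $\kappa$ the identity of its leftmost term. A morphism $f:U\to V$ is the $0$-roof $(U,1,f)$.

Consider a path, that is, a zigzag of roofs. Choose:

* a quasi-isomorphism $p:P\to U$;
* at each vertex a *lift*, meaning a chain map $x_R:P\to R$ with $\varepsilon_Rx_R\simeq p$;
* for each arrow $f:R\to R'$, a homotopy $h_f$ with $\partial h_f=fx_R-x_{R'}$.

These data exist for a suitable $P$ by the calculus of fractions, and they exist for every model $P$. Put
$$c=\sum_f\pm\,\kappa_{R'}h_f\in\mathrm{Hom}^{n-1}(P,V),$$
with sign $+$ for arrows traversed forwards. If $x_0,x_1$ are the lifts at the two ends, then
$$\partial c=(-1)^n(\kappa x_0-\kappa x_1).\tag{2.1}$$

Suppose $P$ is a model. Two choices of $h_f$ differ by a coboundary, because $\mathrm{Ext}^{-1}(U,U)=0$. If each $x_R$ is changed by $\partial k_R$, we may change $h_f$ by $fk_R-k_{R'}$. Then $c$ changes by
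$$\kappa k_0-\kappa k_1.\tag{2.2}$$
So, modulo coboundaries, $c$ depends only on the path and the two end lifts.

For a loop $w$ take $x_0=x_1$. This gives a class $c(w)\in\mathrm{Ext}^{n-1}(U,V)$. The same argument, applied to a common refinement, shows that the class is independent of $P$, whether or not $P$ is a model. Hence $c$ commutes with exact functors. It is additive under concatenation. It is homotopy invariant, since we may take $h_{gf}=gh_f+h_g$. In particular, two loops related by a natural transformation have the same invariant.

On a loop $R\rightrightarrows R'$ of extensions, $c$ is the formula by which [S, Lemma 4.3] and [H1, §3] invert Retakh's isomorphism. In general there is an isomorphism $\mathrm{Ext}^{n-1}(U,V)\to\pi_1\mathcal Ext^n(U,V)$, natural for exact functors [H2, Chapter 3; VW, Corollary 3.2]. When $U$ has a projective resolution, its inverse is $c$ up to a sign depending only on $n$ [VW, §3]. By naturality and Lemma 1 this holds in every $\mathcal C$. We normalise by $c$, and record:

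**(R)** *For $n\ge1$ and any base point, $c:\pi_1\mathcal Ext^n(U,V)\to\mathrm{Ext}^{n-1}(U,V)$ is bijective.*

### The pentagon

Let $R$ be a $k$-roof from $U$ to $V$, and $R'$ an $l$-roof from $V$ to $V'$. Their *splice* is
$$R'\circ R=R\times_{V[k]}R'[k].$$
A degree $j$ map into it is a pair $(x,x')$ of maps into $R$ and $R'$, of degrees $j$ and $j+k$, with $\kappa_Rx=\varepsilon_{R'}x'$. Its structure is given by
$$\partial(x,x')=(\partial x,(-1)^k\partial x'),\qquad\varepsilon(x,x')=\varepsilon_Rx,\qquad\kappa(x,x')=\kappa_{R'}x'.$$
This is a $(k+l)$-roof representing the Yoneda product. For extensions it is the usual splice, with the sign convention of the shift.

Let $T=(T,\eta,\tau)$ be an $m$-roof from $\mathbf 1$ to $\mathbf 1$ such that $T\otimes X$ and $X\otimes T$ resolve $X$. Let $\gamma$ be a path of roofs from $T\otimes X$ to $X\otimes T$. We call $(T,\gamma)$ a *pair*.

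Let $S=(S,\varepsilon,\kappa)$ be an $n$-roof from $\mathbf 1$ to $X$. Assume it is *compatible* with $T$, meaning that $S\otimes T$ and $T\otimes S$ resolve $\mathbf 1$. These are then roofs, with cocycles $\kappa\otimes\tau$ and $\tau\otimes\kappa$. With $\sigma=(-1)^{mn}$, let $\Omega$ be the loop
$$\sigma(T\otimes S)\xrightarrow{f_1}S\circ T\xleftarrow{f_2}S\otimes T\xrightarrow{f_3}\sigma\big((X\otimes T)\circ S\big)\overset{\gamma^{-1}\circ S}{\rightsquigarrow}\sigma\big((T\otimes X)\circ S\big)\xleftarrow{f_4}\sigma(T\otimes S),\tag{2.3}$$
where
$$f_1=(1\otimes\varepsilon,\tau\otimes1),\quad f_2=(\varepsilon\otimes1,1\otimes\tau),\quad f_3=(1\otimes\eta,\kappa\otimes1),\quad f_4=(\eta\otimes1,1\otimes\kappa).$$
The Koszul rule shows that these are morphisms of roofs. Define
$$\langle S,(T,\gamma)\rangle=(-1)^mc(\Omega).$$

For an extension pair and an extension $S$, with $m,n\geq1$, this is a loop of $(m+n)$-extensions. For $X=\mathbf 1$ and constant $\gamma$ it is Schwede's quadrilateral.

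For $T=z\in Z_X(\mathcal C)$, the last three sides compose to the identity. What remains is
$$(\varepsilon,z_\lambda),\ (\varepsilon,z_\rho):\ (S,\varepsilon,z_\lambda\kappa)\rightrightarrows S\circ z,\tag{2.4}$$
whose target is the pullback of $S$ along $z$. For $n\ge1$, both arrows factor through the pushout of $S$ along $z_\lambda:X\to X$. The induced arrows are Hermann's $F_\lambda$ and $F_\varrho$. So we recover exactly his bracket.

## 3. Proof of Theorem B

By Lemma 1, choose a projective resolution $p:P\to\mathbf 1$ in $\widehat{\mathcal C}$, in degrees $\le0$. For $z\in Z$, the natural transformation $z_\lambda-z_\rho$ vanishes on $\mathbf 1$ and on $X$. On $P$ it therefore equals $\partial h_z$ for some $h_z$ of degree $-1$. Since $\mathrm{End}(P)$ has no negative cohomology, $h_z$ is unique up to coboundaries. Also $ph_z=0$ for degree reasons.

Let $S$ represent $b$. Choose a chain map $s:P\to S$ with $\varepsilon s=p$, and put $f=\kappa s$. The two images of $s$ under (2.4) differ by
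$$(0,(z_\lambda-z_\rho)s)=(0,s\,\partial h_z)=\partial(0,sh_z).$$
Hence
$$\iota_z(b):=\langle b,z\rangle=[fh_z].$$
This is $K$-linear in $z$. It is $Z$-linear in $b$, because $bz$ is represented by $fz_\lambda=z_\lambda f=z_\rho f=fz_\rho$.

Natural endomorphisms of the identity commute, so
$$(zz')_\lambda-(zz')_\rho=z_\lambda(z'_\lambda-z'_\rho)+z'_\rho(z_\lambda-z_\rho).$$
We may thus take $h_{zz'}=z_\lambda h_{z'}+z'_\rho h_z$. This gives $\iota_{zz'}=z\iota_{z'}+z'\iota_z$.

By naturality,
$$\partial(h_z^2)=(z_\lambda-z_\rho)h_z-h_z(z_\lambda-z_\rho)=0.$$
A cocycle of degree $-2$ in $\mathrm{End}(P)$ is a coboundary, so $\iota_z^2=0$. Applying this to $z+z'$ gives $\iota_z\iota_{z'}+\iota_{z'}\iota_z=0$.

These are the identities (1.1) for $Z$ with zero bracket. The derivation $z\mapsto\iota_z$ induces a $Z$-linear map $\Omega^1_{Z/K}\to\mathrm{End}_Z\mathrm{Ext}^*(\mathbf 1,X)$. Every operator in its image has square zero, so the map extends to the exterior algebra. ∎

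## 4. Computing the pentagon

A *frame* consists of models $p:P\to\mathbf 1$ and $q:Q\to X$, in $\mathcal C$ or in $\widehat{\mathcal C}$, and chain maps
$$\Delta:P\to P\otimes P,\qquad\lambda:Q\to P\otimes Q,\qquad\rho:Q\to Q\otimes P$$
such that $(p\otimes1)\Delta$, $(1\otimes p)\Delta$, $(p\otimes1)\lambda$ and $(1\otimes p)\rho$ are identities.

Given a frame, put $D\alpha=(\alpha\otimes q)\lambda-(q\otimes\alpha)\rho$ and define a complex
$$F^m=\mathrm{Hom}^m(P,\mathbf 1)\oplus\mathrm{Hom}^{m-1}(Q,X),\qquad d_F(\alpha,\theta)=(\partial\alpha,D\alpha-\partial\theta).$$
It gives an exact sequence
$$\cdots\to\mathrm{Ext}^{m-1}(X,X)\to H^m(F)\to\mathrm{Ext}^m(\mathbf 1,\mathbf 1)\xrightarrow{D}\mathrm{Ext}^m(X,X)\to\cdots\tag{4.1}$$
In particular, $H^0(F)=Z_X(\mathcal C)$.

For a pair $(T,\gamma)$, choose a lift $t:P\to T$. Compute $c(\gamma)$ with the end lifts $(t\otimes q)\lambda$ and $(q\otimes t)\rho$, and set
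$$\alpha=\tau t,\qquad\theta=(-1)^mc(\gamma).$$
By (2.1), $(\alpha,\theta)$ is a cocycle of $F$. By (2.2), changing $t$ by $\partial k$ changes this cocycle by $d_F((-1)^m\tau k,0)$. So the pair has a well-defined *class* in $H^m(F)$.

**Lemma 2.** *Let $m\ge1$.*

1. *Suppose $a\in H^m(F)$ maps to the class of an extension $T$ for which $T\otimes X$ and $X\otimes T$ are extensions. Then $a$ is the class of an extension pair $(T,\gamma)$.*
2. *If $X\otimes-$ and $-\otimes X$ are exact, two extension pairs have the same class if and only if they are equivalent.*

*Proof.* (1) We have $[T\otimes X]-[X\otimes T]=D[T]=0$, so some path $\gamma$ exists. The class of $(T,\gamma)$ differs from $a$ by an element coming from $\mathrm{Ext}^{m-1}(X,X)$. By (R), we can correct the difference by composing $\gamma$ with a loop.

(2) For a morphism $f:T\to T'$, use the lifts $t$ and $ft$. Then the arrows $f\otimes X$ and $X\otimes f$ contribute zero to $c$. Thus equivalent pairs have the same class.

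Conversely, suppose the classes agree. Then $T$ and $T'$ are connected, and after transport along a path we may assume $T=T'$. Use the same lift $t$ for both pairs. Then $c(\gamma)-c(\gamma')$ is cohomologous to $D\beta$ for some cocycle $\beta$. By (R), choose a loop $w$ at $T$ with $c(w)=[\beta]$. Applying $(-\otimes q)\lambda$ and $(q\otimes-)\rho$ to the lifts and homotopies for $w$ gives
$$c(w\otimes X)-c(X\otimes w)=[D\beta].$$
So the two paths in the definition of equivalence have the same invariant. They are homotopic by (R). ∎

**Proposition 3.** *Fix a frame, a pair $(T,\gamma)$ of degree $m$, and a compatible $n$-roof $S$. Assume that $\mathrm{Hom}(P,\varepsilon)$ and $\mathrm{Hom}(P,\eta)$ are surjective, and that $\mathrm{Hom}(Q,\varepsilon_R)$ is surjective for each vertex $R$ of $\gamma$. Choose lifts with $\varepsilon s=\eta t=p$, and let $(\alpha,\theta)$ be the resulting cocycle.*

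*Suppose that a cocycle $\varphi:P\to Q$ with $q\varphi=\kappa s$, and maps $\psi,u,v$, satisfy*
$$\begin{aligned}
\partial\psi&=(\alpha\otimes1-1\otimes\alpha)\Delta,& p\psi&=0,\\
\partial u&=(1\otimes\varphi)\Delta-\lambda\varphi,&(p\otimes1)u&=0,\\
\partial v&=(\varphi\otimes1)\Delta-\rho\varphi,&(1\otimes p)v&=0.
\end{aligned}\tag{4.2}$$
*Then $\langle S,(T,\gamma)\rangle$ is represented by*
$$q\varphi\psi-(-1)^{(m-1)n}\Big(\theta\varphi+(-1)^m(\alpha\otimes q)u-(-1)^m(q\otimes\alpha)v\Big).\tag{4.3}$$

*If $X=\mathbf 1$ and $\gamma$ is constant, the maps $\varphi,u,v$ are not needed. Put $\beta=\kappa s$, and let $\psi'$ satisfy the first line of (4.2) with $\beta$ in place of $\alpha$. Then the bracket is represented by Volkov's expression*
$$\beta\psi-(-1)^{(m-1)(n-1)}\alpha\psi'.\tag{4.4}$$

*Proof.* The surjections in the hypothesis are quasi-isomorphisms, so their kernels are acyclic. Thus $s$ and $t$ exist. For the same reason, along $\gamma$ we can choose lifts $y_R$ with $\varepsilon_Ry_R=q$, and homotopies killed by the augmentations. The prescribed end lifts already have this form.

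Use the following lifts in (2.3):

* $x=(t\otimes s)\Delta$ at $\sigma(T\otimes S)$;
* $x'=(s\otimes t)\Delta$ at $S\otimes T$, and $f_2x'$ at $S\circ T$;
* $(s,y_R\varphi)$ at $\sigma(R\circ S)$, for each vertex $R$ of $\gamma$.

The conditions in the right column of (4.2) ensure that the homotopies below are maps into the splices.

*The arrows $f_1$ and $f_2$.* We have
$$f_1x-f_2x'=\big(0,s(\alpha\otimes1-1\otimes\alpha)\Delta\big)=\partial\big(0,(-1)^ms\psi\big).$$
They contribute $(-1)^m\kappa s\psi$.

*The arrow $f_3$.* We have
$$f_3x'-\big(s,(q\otimes t)\rho\varphi\big)=\big(0,(q\otimes t)\partial v\big)=\partial\big(0,(-1)^n(q\otimes t)v\big).$$
It contributes $\sigma(-1)^n(q\otimes\alpha)v$.

*The path.* A homotopy $h$ along $\gamma$ gives the homotopy $(0,(-1)^nh\varphi)$ along $\gamma\circ S$. The path is traversed backwards, so it contributes
$$-\sigma(-1)^nc(\gamma)\varphi=-\sigma(-1)^{n+m}\theta\varphi.$$

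*The arrow $f_4$.* We have
$$f_4x-\big(s,(t\otimes q)\lambda\varphi\big)=\partial\big(0,(-1)^n(t\otimes q)u\big).$$
It is traversed backwards and contributes $-\sigma(-1)^n(\alpha\otimes q)u$.

Adding these contributions and multiplying by $(-1)^m$ gives (4.3).

In the special case, $f_3$ and $f_4$ have the same target, and $f_3x'-f_4x=\partial(0,(-1)^nt\psi')$. Hence
$$c(\Omega)=(-1)^m\beta\psi+\sigma(-1)^n\alpha\psi',$$
which gives (4.4). ∎

By (4.3), composing $\gamma$ with a loop $\ell$ changes the bracket by the Yoneda product $\pm c(\ell)[S]$. So the path cannot be omitted from the data.

## 5. Proof of Theorem A

Give the category of bimodules the $K$-split exact structure, with $\otimes=\otimes_A$. The bimodules $A\otimes_KV\otimes_KA$ are projective for this structure, for every $K$-module $V$. The acyclic complexes are the $K$-contractible ones.

**The frame.** Let $p:B\to A$ be the bar resolution, with
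$$\Delta[a_1|\cdots|a_k]=\sum_i[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_k].$$
The augmented bar complex is contractible as a complex of left modules, and also as a complex of right modules. Hence the following data form a frame:
$$P=B,\quad Q=B\otimes M\otimes B,\quad q=p\otimes1\otimes p,\quad\lambda=\Delta\otimes1\otimes1,\quad\rho=1\otimes1\otimes\Delta.$$
The terms of $P$ and $Q$ are projective, so the surjectivity hypotheses of Proposition 3 hold.

**Identifying $F$.** Write $[\mathbf a]=[a_1|\cdots|a_i]$ and $[\mathbf b]=[b_1|\cdots|b_j]$. To $(\alpha,\theta)\in F^m$ associate the weight-zero $m$-cochain $G$ of $\Lambda$ defined as follows. On $A^{\otimes_K m}$ it is the cochain $g$ corresponding to $\alpha$. For $x\in M$ and $i+j=m-1$, put
$$G(\mathbf a,x,\mathbf b)=(-1)^j\theta([\mathbf a]\otimes x\otimes[\mathbf b]).$$
This is a bijection from $F^m$ onto the weight-zero cochains.

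For $i+j=m$, expanding the Hochschild differential gives
$$(-1)^j(\partial_\Lambda G)(\mathbf a,x,\mathbf b)=\big(\theta d+(-1)^{m+1}D\alpha\big)([\mathbf a]\otimes x\otimes[\mathbf b]).$$
The term $D\alpha$ accounts for the outer faces $xg(\mathbf b)$, when $i=0$, and $(-1)^{m+1}g(\mathbf a)x$, when $j=0$. The remaining faces give $\theta d$. Since $\theta d=(-1)^m\partial\theta$ and $\alpha d=(-1)^{m+1}\partial\alpha$, the differential $\partial_\Lambda$ corresponds to $(-1)^{m+1}d_F$. Thus $H^*(F)=Z^*_M(A)$.

**Representatives.** For $m\ge 1$, pushing out $B$ along a cocycle $g$ gives an extension $T$ that splits on each side. For any extension $T$ with this property and any complex $Y$, the maps $Y\otimes T\to Y$ and $T\otimes Y\to Y$ are degreewise $K$-split surjections and $K$-linear homotopy equivalences. So $T$ is compatible with every $K$-split $S$. By Lemma 2(1), every class of $Z_M^m(A)$ is represented by a pair of the required kind. For $m=0$ this is immediate.

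**The bracket.** Take any such pair and any $S$, with lifts $t$ and $s$. Let $G$ be the cocycle of the pair and let $f=\kappa s$. Set
$$\varphi=(1\otimes f\otimes1)(\Delta\otimes1)\Delta.$$
Then $q\varphi=f$. By coassociativity, we can take $u=v=0$ in (4.2). Set
$$\psi[a_1|\cdots|a_k]=\sum_{i=0}^{k-m}(-1)^{i(m-1)}[a_1|\cdots|a_i|g(a_{i+1},\dots,a_{i+m})|\cdots|a_k].$$
Clearly $p\psi=0$. The terms of $d\psi-(-1)^{m-1}\psi d$ fall into three groups.

* Terms in which the face and the insertion are disjoint cancel in pairs.
* Terms in which an inner face meets the insertion add up to insertions of $\partial_Ag=0$.
* The two outer faces that remove the inserted entry give $(\alpha\otimes1)\Delta$ and $-(1\otimes\alpha)\Delta$.

So (4.2) holds. We have $q\varphi\psi=f\bullet g=f\bullet G$, and
$$\theta\varphi=\sum_{i=0}^{m-1}(-1)^{in}(-1)^{m-1-i}\,G\circ_{i+1}f=(-1)^{m-1}G\bullet f.$$
Therefore (4.3) equals
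$$f\bullet G-(-1)^{(m-1)(n-1)}G\bullet f=\{f,G\}.$$

The identity functor from the $K$-split exact structure to the abelian one is exact. It induces $\chi$, preserves the loop and commutes with $c$. This proves the remaining assertions. ∎

For $M=A$ and constant $\gamma$, formula (4.4) with the same $\psi$ gives $\{f,g\}$. So Schwede's theorem also holds over any $K$, for these representatives.

## 6. Proof of Theorem C

We treat the first exactness hypothesis. It enters only in the next paragraph and in Lemma 4, and both arguments have mirror images.

Work in $\widehat{\mathcal C}$. For a bounded above complex $R$, the functor $R\otimes-$ preserves acyclicity. Indeed, only finitely many terms of $R$ matter in any bounded range of degrees, and cones of maps between acyclic complexes are acyclic. It follows that all roofs $S$ and $T$ are compatible. Also $T\otimes X$ and $X\otimes T$ always resolve $X$.

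### Step 1: a split frame

For a resolution $\varepsilon:R\to U$, put
$$R^+=R\oplus(U\xrightarrow{1}U),$$
with the second summand in degrees $0,1$ and with augmentation $(\varepsilon,1)$. This augmentation splits as a map of graded objects. For roofs, extend $\kappa$ by zero. Then $R\to R^+$ is a natural morphism of roofs.

Apply this construction to projective resolutions of $\mathbf 1$ and $X$. We obtain models $p:P\to\mathbf 1$ and $q:Q\to X$ with graded split augmentations. Put $N=\ker p$.

**Lemma 4.** *A tensor word in $P,N,Q$ containing at most one $Q$ and at least one $N$ is acyclic.*

*Proof.* Collapsing factors from the right shows that $P^{\otimes i}\to\mathbf 1$ and $P^{\otimes i}\otimes Q\otimes P^{\otimes j}\to P^{\otimes i}\otimes X$ are quasi-isomorphisms. So is $P^{\otimes i}\otimes X\to X$, since $-\otimes X$ is exact. By two-out-of-three, applying $p$ to any one factor $P$ of a word without $N$ is a quasi-isomorphism. This map is graded split, so its kernel is acyclic. That proves the case of one $N$.

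A word with more factors $N$ is the kernel of a graded split epimorphism between two words with one fewer. Induction finishes the proof. ∎

Let $j:\mathbf 1\to P$ be a graded section of $p$. The graded maps
$$j\otimes1+1\otimes j-(j\otimes j)p,\qquad j\otimes1_Q,\qquad1_Q\otimes j$$
satisfy the counit identities of a frame. Their differentials therefore take values in $N\otimes N$, $N\otimes Q$ and $Q\otimes N$. By Lemma 4, we can correct them by maps into these complexes to obtain chain maps $\Delta,\lambda,\rho$. This gives a frame.

Lemma 2 now identifies $Z^*_X(\mathcal C)$ with $H^*(F)$, and (4.1) is the required exact sequence.

### Step 2: an operad

We use the following standard result [GJ, §5.2; GV; LV, §3].

> Let $O$ be a graded nonsymmetric operad, with degree $\|\cdot\|$. Let $\delta\in\prod_{r\ge1}O(r)$ have degree one and satisfy $\delta\{\delta\}=0$. Then $\prod_{r\ge0}O(r)$, graded by $\|\cdot\|+1$, is a $B_\infty$-algebra. Its operations are the braces, $[\delta,-]$, and $\delta\{x_1,\dots,x_k\}$ for $k\ge2$. The cohomology of any graded submodule closed under these operations is a Gerstenhaber algebra. Its product is induced by $(-1)^{\|x\|}\delta\{x,y\}$, and its bracket by the graded commutator of $x\{y\}$.

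Let $W=P\oplus Q$. In the coendomorphism operad of $W[-1]$, take the suboperad of maps whose components $Q\to P^{\otimes r}$ vanish. Divide by the ideal of maps into words containing at least two factors $Q$. The result is an operad $O=O_0\oplus O_1$, graded by weight, with
$$\begin{aligned}
O_0(r)&=\mathrm{Hom}(P,P^{\otimes r})\oplus\bigoplus_{i+j=r-1}\mathrm{Hom}(Q,P^{\otimes i}\otimes Q\otimes P^{\otimes j}),\\
O_1(r)&=\bigoplus_{i+j=r-1}\mathrm{Hom}(P,P^{\otimes i}\otimes Q\otimes P^{\otimes j}).
\end{aligned}$$
Here $f:W\to W^{\otimes r}$ is identified with $\omega^{\otimes r}f\omega^{-1}$, where $\omega:W\to W[-1]$ is the degree one identity map. Thus $\|f\|=|f|+r-1$.

For $g$ of arity $s$, the Koszul rule gives
$$f*g:=(-1)^{\|f\|\|g\|}g\{f\}=\sum_{i=1}^s(-1)^{(i-1)(r-1)+|f|(s-1)}(1^{\otimes i-1}\otimes f\otimes1^{\otimes s-i})g.\tag{6.1}$$
We use the bracket $[f,g]=f*g-(-1)^{\|f\|\|g\|}g*f$. It is the negative of the brace commutator, and this overall sign does not affect the Gerstenhaber axioms.

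Let $\delta_1=-d$. Let $\delta_2$ be $\Delta$ on $P$ and $\lambda+\rho$ on $Q$. For $g$ of arity $s$, (6.1) gives
$$[\delta_1,g]=(-1)^s\partial g,\tag{6.2}$$
$$-[\delta_2,g]=(1\otimes g)\delta_2+\sum_{i=1}^s(-1)^i(1^{\otimes i-1}\otimes\delta_2\otimes1^{\otimes s-i})g+(-1)^{s+1}(g\otimes1)\delta_2.\tag{6.3}$$

The map $e=(p,0):W\to\mathbf 1$ is a two-sided counit for $\delta_2$. Call $g$ *normalised* if applying $e$ to any one output gives zero. Equivalently, every factor $P$ in its target can be replaced by $N$. We need three facts.

**(a)** In each arity $r\ge2$ and each weight, the normalised elements form a $\partial$-acyclic complex. This follows from Lemma 4, since every target contains an $N$.

**(b)** If $g$ is normalised, so is $[\delta_2,g]$. Applying $e$ to one output in (6.3) kills all but two adjacent terms, and these give $g$ with opposite signs.

**(c)** The element $\delta_2*\delta_2=(\delta_2\otimes1-1\otimes\delta_2)\delta_2$ is normalised, by the counit identities.

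### Step 3: the Maurer–Cartan element

We construct normalised $\delta_r\in O_0(r)$ for $r\ge3$, with $\|\delta_r\|=1$, such that $\delta=\sum_{r\geq1}\delta_r$ satisfies $\delta*\delta=0$.

Suppose that $\xi=\delta_1+\dots+\delta_{r-1}$ satisfies $\xi*\xi=0$ in arities below $r$. This holds for $r=3$. Let $o_r$ be the arity $r$ component of $\xi*\xi$. For $r=3$ it is normalised by (c). For $r>3$,
$$o_r=[\delta_2,\delta_{r-1}]+\sum_{\substack{i+j=r+1\\ i,j\ge3}}\delta_i*\delta_j$$
is normalised by (b).

Since $\xi$ is odd, $[\xi,\xi*\xi]=0$. This holds in every characteristic, because the double insertions cancel in pairs. The arity $r$ component of this identity says $\partial o_r=0$. By (a) and (6.2), there is a normalised $\delta_r$ with $[\delta_1,\delta_r]=-o_r$. This completes the induction.

Let $\mathcal N\subset\prod_{r\ge0}O(r)$ consist of the normalised elements. It is closed under braces. It is closed under $\delta\{x_1,\dots,x_k\}$ for $k\ge2$, since the $\delta_r$ with $r\geq 3$ are normalised and every output of $\delta_2\{x,y\}$ belongs to $x$ or $y$. It is closed under $[\delta,-]$ by (6.2) and (b). Hence $H^*(\mathcal N)$ is a Gerstenhaber algebra.

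For $g$ of arity $s$, the contribution of $\delta_2$ to the product of $f$ and $g$ is
$$(-1)^{|f|s}(f\otimes g)\delta_2.\tag{6.4}$$
The higher $\delta_r$ are normalised, so the cocycle $e$ is a unit.

### Step 4: the cohomology of $\mathcal N$

Define $\pi:\mathcal N\to F\oplus\mathrm{Hom}(P,X)[-1]$ by keeping the arity zero component, and the arity one components $Q\to Q$ and $P\to Q$ composed with $q$. By (6.2) and (6.3), $\pi$ is a chain map. It is surjective because $q$ is graded split.

Its kernel vanishes in arity zero. In arity one the kernel is
$$\mathrm{Hom}(P,N)\oplus\mathrm{Hom}(Q,\ker q)\oplus\mathrm{Hom}(P,\ker q).$$
Together with (a), this shows that the kernel is $\partial$-acyclic in every arity. The differential $[\delta,-]$ is $\pm\partial$ plus terms that raise arity. So a primitive of any cocycle in the kernel can be constructed one arity at a time.

Thus $\pi$ is a surjective quasi-isomorphism, and
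$$H^*(\mathcal N)=Z^*_X(\mathcal C)\oplus\mathrm{Ext}^{*-1}(\mathbf 1,X).$$
The two summands have weights zero and one. So the first is a Gerstenhaber subalgebra, and the second satisfies (1.1) over it. The signs in (1.1) do not involve the degree of $b$. Hence $\mathrm{Ext}^*(\mathbf 1,X)$, with its usual grading, is a Gerstenhaber module over $Z^*_X(\mathcal C)$.

### Step 5: identifying the operations

Take an extension pair $(T,\gamma)$ and an extension $S$. Replace them by $(T^+,\gamma^+)$ and $S^+$, using $T^+\otimes X=(T\otimes X)^+$ and $X\otimes T^+=(X\otimes T)^+$. By naturality, this changes neither their classes nor $c(\Omega)$. All augmentations are now graded split, so the surjectivity hypotheses of Proposition 3 hold. Choose $s$, $t$ and $(\alpha,\theta)$ as there.

Lift $(\alpha,\theta)$ and $\kappa s$ along $\pi$ to cocycles $a$ and $b$ of weights zero and one. Then $\|a\|=m-1$ and $\|b\|=n$. Write their lowest components as
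$$a_0=\alpha,\qquad a_1=\psi\oplus\tilde\theta,\qquad b_1=\varphi,\qquad b_2=u+v.$$
Here $q\tilde\theta=\theta$ and $q\varphi=\kappa s$. The maps $\psi,u,v$ have targets $N$, $N\otimes Q$ and $Q\otimes N$.

By (6.2) and (6.3), the equation $[\delta,a]=0$ in arity one gives the first line of (4.2). The equation $[\delta,b]=0$ in arities one and two gives $\partial\varphi=0$ and the other two lines. By (6.1),
$$[b,a]_1=\varphi\psi-(-1)^{(m-1)n}\Big(\tilde\theta\varphi+(-1)^m(\alpha\otimes1)u-(-1)^m(1\otimes\alpha)v\Big).$$
Composing with $q$ gives exactly (4.3). So the module bracket is the pentagon bracket.

By (6.4), the product $ba$ is represented by
$$(q\varphi\otimes\alpha)\Delta=(\kappa\otimes\tau)(s\otimes t)\Delta.$$
This is the class of $S\otimes T$, and hence of $S\circ T$. So the module product is the Yoneda product. This proves (3).

Finally, apply the construction with $X=0$ and $Q=0$. It makes $\mathrm{Ext}^*(\mathbf 1,\mathbf 1)$ a Gerstenhaber algebra. By (6.4) its product is the Yoneda product. By (6.1) the arity zero component of its bracket is (4.4), which is the loop bracket by Proposition 3. This proves (1).

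For general $X$, discarding all components that involve $Q$ is a morphism of operads. It takes $\delta$ to a valid choice for $X=0$, and it induces $(T,\gamma)\mapsto[T]$ on cohomology. So this map is a homomorphism of Gerstenhaber algebras, which completes (2). ∎
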